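\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\title{The classification of $\PP^1$-bundles of Picard number two\\ that are small modifications of a Fano fourfold}
\author{Claude}
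\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cE$ be a rank two vector bundle on a smooth complex projective threefold $Y$ of Picard number one. We determine when $\PP_Y(\cE)$ is not Fano but is isomorphic in codimension one to a smooth Fano 4-fold. For $Y=\PP^3$ this happens if and only if, after a twist, $\cE$ is stable with $c_1=-1$ and $c_2=2$. This settles the cases $c_2=4,6$ left open by Pastorino. For arbitrary $Y$ there are exactly two more families, one on cubic threefolds and one on the quintic del Pezzo threefold. We describe all their members, and we compute the contractions and the invariants of their Fano models.
\end{abstract}

\tableofcontents

\section{Introduction}

Rank two vector bundles with Fano projectivization were classified on $\PP^3$ in \cite{SW90}, and on all Fano threefolds of Picard number one in \cite{MOS14}. The weak Fano case is treated in \cite{FHI25}. Here we study the bundles whose projectivization $X$ is not Fano, but has a small $\mathbb Q$-factorial modification (SQM) to a smooth Fano 4-fold $X^+$. For such bundles $-K_X$ is never nef, so they do not appear in those classifications.

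The problem was posed on $\PP^3$ by Pastorino \cite{Pas26}. He proved that the normalized bundle must be stable with
\[
c_1=-1,\qquad c_2\in\{2,4,6\},
\]
and that every stable bundle with $c_1=-1$, $c_2=2$ does occur. He left the values $c_2=4$ and $c_2=6$ open.

We show that neither value occurs, and we solve the same problem over every smooth projective threefold of Picard number one (Theorem \ref{main}). No generality assumption is made on the threefold or on the bundle. The answer consists of three families, for which
\[
c_1(X^+)^4=289,\quad 113,\quad 148.
\]
The first is Pastorino's. In the second, $X^+$ is fibered in quartic del Pezzo surfaces over $\PP^2$. In the third, both extremal contractions of $X^+$ are small (Theorem \ref{bir}).

As in \cite{Pas26}, the starting point is Casagrande's description of the SQMs of a Fano 4-fold \cite{Cas13}. On $\PP^3$, Riemann--Roch excludes $c_2=6$. For $c_2=4$ we attach a twisted cubic to $\cE$, and we find curves of non-positive anticanonical degree over the quadrics containing it. This step was suggested by the description of these bundles by B\u anic\u a and Manolache \cite{BM85}, although we do not use their classification. On the other threefolds, the main constraint is that a curve of anticanonical degree one in $X$ cannot meet the indeterminacy locus of $X\dashrightarrow X^+$. Applied to a complete family of lines, this becomes an equation for $c_2$.

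\paragraph{Notation and Conventions.}
The base field is $\mathbb C$. An SQM is a birational map between normal $\mathbb Q$-factorial projective varieties which is an isomorphism in codimension one. Projective bundles parametrize quotients. We write $\pi\colon X=\PP_Y(\cE)\to Y$ for the projection and $\xi$ for the tautological divisor. Stability means slope stability. The convex cone spanned by two classes $A,B$ is denoted by $\langle A,B\rangle$.

Let $Y$ be a smooth Fano threefold with $\rho_Y=1$. We denote by $H$ the ample generator of $\Pic(Y)$, and also its pullbacks and restrictions. We set
\[
-K_Y=iH,\qquad d=H^3,\qquad \lambda=H^2/d .
\]
Then $Y=\PP^3$ if $i=4$, and $Y$ is the quadric $Q$ if $i=3$. If $i=2$, then $Y$ is a del Pezzo threefold $V_d$ with $1\le d\le5$. The integers $c_1,c_2$ are defined by $c_1(\cE)=c_1H$ and $c_2(\cE)\equiv c_2\lambda$. We call $\cE$ \emph{normalized} if $c_1\in\{0,-1\}$. A normalized bundle is stable if and only if $H^0(\cE)=0$.

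A \emph{line} in $Y$ is an integral rational curve $L$ with $H\cdot L=1$. If $Y$ is not a $V_1$, then $|H|$ is free and lines are smooth. On $V_1$, restriction to a line means pullback to its normalization. Lines always exist (Shokurov; see \cite[\S2.1]{KPS18}). They form a closed subset of the Chow variety, which has dimension at least $i$ at every point by deformation theory. If $\cE|_L\simeq\cO(\alpha)\oplus\cO(\beta)$ with $\alpha\ge\beta$, we set $e(L)=\alpha-\beta$. The curves in $X$ given by the quotients $\cE|_L\to\cO(\beta)$ are the \emph{minimal sections} over $L$.

\section{The main theorem}

\begin{theorem}\label{main}
Let $Y$ be a smooth projective threefold with $\rho_Y=1$, let $\cE$ be a rank two vector bundle on $Y$, and set $X=\PP_Y(\cE)$. Then $X$ is a non-Fano SQM of a smooth Fano 4-fold if and only if, up to tensoring $\cE$ with a line bundle, one of the following holds.
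\begin{itemize}
\item[(a)] $Y=\PP^3$, and $\cE$ is stable with $c_1=-1$, $c_2=2$.
\item[(b)] $Y=V_3$ is a smooth cubic threefold, and there are a line $L\subset Y$ and an exact sequence
\[
0\to\cE\to\cO_Y^{\oplus3}\to\cI_L(1)\to0 .
\]
\item[(c)] $Y=V_5$, and there are a smooth hyperplane section $S\subset Y$, a smooth conic $\Phi\subset S$ and an exact sequence
\[
0\to\cE\to\cO_Y^{\oplus2}\to\cO_S(2\Phi)\to0 .
\]
\end{itemize}
\end{theorem}

Every line $L$ in (b), and every base point free pencil in $|2\Phi|$ in (c), gives a locally free kernel $\cE$. This bundle is stable, with $(c_1,c_2)=(-1,2)$ in case (b) and $(c_1,c_2)=(-1,4)$ in case (c). The bundles in (b) are familiar from the study of the derived category of a cubic threefold; see for instance \cite{PY22}.

The sufficiency of (a) is \cite[Theorem 2.1(b)]{Pas26}, and the birational geometry of that case is described in \cite[Theorem 2.4]{Pas26}. For the other two families we have the following.

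\begin{theorem}\label{bir}
In cases (b) and (c) of Theorem \ref{main},
\[
\Nef(X)=\langle H,\xi+2H\rangle,\qquad \Mov(X)=\Eff(X)=\langle H,\xi+H\rangle .
\]
The Fano model $X^+$ is obtained from $X$ by one flip, which replaces $r$ disjoint rational curves with $r$ disjoint planes.
\begin{itemize}
\item In case (b), $\Nef(X^+)=\langle\xi+2H,\xi+H\rangle$. The second contraction of $X^+$ is a fibration over $\PP^2$ whose general fiber is a del Pezzo surface of degree $4$.
\item In case (c), $\Nef(X^+)=\langle\xi+2H,3\xi+4H\rangle$. The second contraction of $X^+$ is small and contracts a single plane. Its flip is fibered over $\PP^1$, and the general fiber is a Fano threefold of degree $28$.
\end{itemize}
The invariants of $X^+$ are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
 & $r$ & $c_1^4$ & $c_1^2c_2$ & $h^0(-K)$ & $h^{2,2}$ & $h^{1,2}$ & $h^{1,3}$\\ \hline
(b) & $1$ & $113$ & $122$ & $30$ & $3$ & $5$ & $0$\\ \hline
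(c) & $4$ & $148$ & $124$ & $36$ & $6$ & $0$ & $0$\\ \hline
\end{tabular}
\end{center}
\end{theorem}

Section \ref{secnec} collects conditions that hold for every $Y$. Section \ref{secP3} treats $\PP^3$. Section \ref{seclines} reduces all other threefolds to three numerical possibilities, and Section \ref{secdP} analyzes these and completes both proofs.

\section{Necessary conditions on $Y$ and $\cE$}\label{secnec}

In a smooth 4-fold, an \emph{exceptional line} is a smooth rational curve with normal bundle $\cO(-1)^{\oplus3}$; it has anticanonical degree $-1$. An \emph{exceptional plane} is a copy of $\PP^2$ with normal bundle $\cO(-1)^{\oplus2}$; the anticanonical bundle restricts to $\cO(1)$ on it.

\begin{lemma}[{\cite[Remark 3.6]{Cas13}}]\label{sqm}
Let $\phi\colon X\dashrightarrow X^+$ be an SQM to a smooth Fano 4-fold. Then $X$ is smooth and $\phi$ factors as
\begin{equation}\label{diagram}
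X\xleftarrow{\ \sigma\ }\hat X\xrightarrow{\ \sigma^+\ }X^+ ,
\end{equation}
where $\sigma$ blows up disjoint exceptional lines $\ell_1,\dots,\ell_r$, and $\sigma^+$ blows up disjoint exceptional planes $\Pi_1,\dots,\Pi_r$.
\end{lemma}

The exceptional divisors in \eqref{diagram} are $E_j\simeq\ell_j\times\Pi_j$, with normal bundle $\cO(-1,-1)$. Let $M^+$ denote the transform in $X^+$ of a divisor $M$ on $X$, and let $h_j\subset\Pi_j$ be a line. Computing on $E_j$ gives
\begin{gather}
(\sigma^+)^*M^+=\sigma^*M+\sum_j(M\cdot\ell_j)E_j,\qquad M^+\cdot h_j=-M\cdot\ell_j,\label{pull}\\
M_1^+M_2^+M_3^+M_4^+=M_1M_2M_3M_4+\sum_j\prod_{k=1}^4(M_k\cdot\ell_j).\label{quartic}
\end{gather}

We will use two theorems of Kawamata. The exceptional locus of a small extremal contraction of a smooth Fano 4-fold is a disjoint union of exceptional planes \cite{Kaw89}. Every smooth Fano 4-fold has $h^0(-K)>0$ \cite[Theorem 5.2]{Kaw00}.

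Our standing assumption is the following.
\begin{itemize}
\item[$(\star)$] $Y$ is a smooth projective threefold with $\rho_Y=1$, the 4-fold $X=\PP_Y(\cE)$ is not Fano, and $\phi\colon X\dashrightarrow X^+$ is an SQM to a smooth Fano 4-fold.
\end{itemize}
Under $(\star)$ we have $r\ge1$. The threefold $Y$ is rationally connected with $\rho_Y=1$, so it is Fano. We always take $\cE$ normalized, and we set
\[
C_j=\pi(\ell_j),\qquad a_j=H\cdot\ell_j .
\]
Note that $-K_X=2\xi+(i-c_1)H$. For $Y=\PP^3$, the next two lemmas are contained in \cite[\S3]{Pas26}, and we adapt the arguments given there.

\begin{lemma}\label{basic}
Assume $(\star)$.
\begin{itemize}
\item[(a)] Every integral curve $\Gamma\ne\ell_1,\dots,\ell_r$ in $X$ has $-K_X\cdot\Gamma\ge1$. If equality holds, then $\Gamma$ meets no $\ell_j$.
\item[(b)] The map $\pi$ embeds $\ell_1\cup\dots\cup\ell_r$. Thus the $C_j$ are disjoint smooth rational curves.
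\item[(c)] The integers $i-c_1$ and $a_j$ are odd, $c_2$ is even, and $\xi\cdot\ell_j=-\frac12\big((i-c_1)a_j+1\big)$.
\item[(d)] Every line $L\ne C_1,\dots,C_r$ has $e(L)\le i-1$. If equality holds, then the minimal sections over $L$ meet no $\ell_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\hat\Gamma\subset\hat X$ and $\Gamma^+\subset X^+$ be the transforms of $\Gamma$. By \eqref{pull},
\[
-K_X\cdot\Gamma=-K_{X^+}\cdot\Gamma^++\sum E_j\cdot\hat\Gamma\ \ge\ 1+\sum E_j\cdot\hat\Gamma .
\]
This gives (a). It also shows that a fiber of $\pi$, having anticanonical degree $2$, meets $\bigcup\ell_j$ in a scheme of length at most one. This gives (b).

For (c), use $-1=2\,\xi\cdot\ell_j+(i-c_1)a_j$ and the Riemann--Roch formula
\begin{equation}\label{RR}
\chi(\cE(k))=\chi(\cO_Y(k))+\chi(\cO_Y(k+c_1))-\tfrac12c_2(2k+c_1+i).
\end{equation}
Finally, a minimal section over $L$ has anticanonical degree $i-e(L)$, so (d) follows from (a).
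\end{proof}

If $i\ge2$, then \emph{every curve in $Y$ meets infinitely many lines}. Otherwise we could choose a complete one-parameter family of lines all disjoint from the curve, whereas the surface swept out by such a family is ample.

\begin{lemma}\label{stable}
Assume $(\star)$. If $i\ge2$, then $c_2\ge2$. If $i\in\{2,4\}$, then $\cE$ is stable.
\end{lemma}

\begin{proof}
Suppose that $\cE$ is not stable. Let $k\ge0$ be maximal such that $\cE(-k)$ has a nonzero section $s$. The zero scheme $Z$ of $s$ is empty or a curve.

If $Z$ is empty, then $s$ defines a divisor in $|\xi-kH|$ isomorphic to $Y$. It has negative intersection with $\ell_1$, so it contains $\ell_1$. Since $\rho_Y=1$, all its curves have negative anticanonical degree in $X$, against Lemma \ref{basic}(a).

So $Z$ is a curve. A line $L\not\subset Z$ that meets $Z$ in length $m$ has $e(L)\ge2(k+m)-c_1$. If $i=2$, or if $i=3$ and $k\ge1$, the lines meeting $Z$ contradict Lemma \ref{basic}(d). If $i=4$, then $\deg Z=c_2+k(k+1)$ is even, so a general plane contains a line with $m\ge2$, and we reach the same contradiction. Therefore $i=3$ and $k=0$, and in this case $c_2=\deg Z>0$.

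If $\cE$ is stable, Bogomolov's inequality gives $4c_2\ge c_1^2d$. Moreover $c_1=c_2=0$ is impossible, because $\cE$ would then come from an irreducible unitary representation of $\pi_1(Y)=1$ \cite{MR84}. In all cases $c_2$ is positive, and it is even.
\end{proof}

\begin{lemma}\label{chi}
Assume $(\star)$, and set $\delta=i^3d+i(c_1^2d-4c_2)$. Then
\[
h^0(-K_{X^+})=9+\tfrac32\delta,\qquad (-K_{X^+})^4=8\delta+r .
\]
Consequently $Y\ne V_1$; if $Y=V_2$, then $c_2=2$; and if $Y=\PP^3$, then $c_2\in\{2,4\}$.
\end{lemma}

\begin{proof}
By Kodaira vanishing and \eqref{pull},
\[
h^0(-K_{X^+})=\chi\big(\cI_{\ell_1\cup\dots\cup\ell_r}(-K_X)\big)=\chi(-K_X),
\]
because $\chi(\cO_{\PP^1}(-1))=0$; compare \cite[Corollary 3.10]{Cas17}. The direct image of $\cO_X(-K_X)$ is $(S^2\cE\otimes\det\cE^*)(-K_Y)$, and $S^2\cE\otimes\det\cE^*$ has Chern character $3+c_1(\cE)^2-4c_2(\cE)$. Riemann--Roch on $Y$ gives the first formula. The relation $K_{X/Y}^2=\pi^*(c_1(\cE)^2-4c_2(\cE))$ gives $(-K_X)^4=8\delta$, and the second formula follows from \eqref{quartic}.

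The positive integer $h^0(-K_{X^+})$ equals $111-24c_2$ on $\PP^3$, and $9+15d-12c_2$ on $V_d$. Since $c_2$ is even and at least $2$, the last assertion follows.
\end{proof}

\section{The case $Y=\PP^3$}\label{secP3}

In this section we assume $(\star)$ with $Y=\PP^3$ and $c_2=4$, and we derive a contradiction. Recall that $\cE$ is stable, $c_1=-1$ and $-K_X=2\xi+5H$. Every line has $e\le5$, and all but finitely many have $e\le3$.

\begin{lemma}\label{test}
Let $S\subset\PP^3$ be a smooth surface, and $M$ a divisor on $S$. Suppose that a section of $\cE|_S(-M)$ has a finite zero scheme $W$, of length $w$. If a nonzero effective divisor $\Gamma$ on $S$ contains $W$ and contains no $C_j$, then
\[
(3H-2M)\cdot\Gamma>2w .
\]
\end{lemma}

\begin{proof}
Let $\beta\colon\tilde S\to S$ be the blow-up of $W$, with $\cI_W\cO_{\tilde S}=\cO(-G)$. Since $W$ is a local complete intersection, $G^2=-w$. The surjection $\cE|_S\to\cI_W(-H-M)$ embeds $\tilde S$ in $X$, and $-K_X|_{\tilde S}=\beta^*(3H-2M)-2G$.

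The Cartier divisor $\beta^*\Gamma-G$ is effective and nonzero, and it contains no $\ell_j$. By Lemma \ref{basic}(a), its anticanonical degree $(3H-2M)\cdot\Gamma-2w$ is positive.
\end{proof}

\begin{lemma}\label{planes}
We have $H^0(\cE|_P)=0$ for every plane $P$. Moreover $h^1(\cE(-1))=2$ and $h^1(\cE)=5$.
\end{lemma}

\begin{proof}
Suppose that $H^0(\cE|_P)\ne0$. Then for some $k\ge0$ a section of $\cE|_P(-k)$ has a finite zero scheme $W$, of length $4+k+k^2$. Every line of $P$ through a point of $W$ has $e\ge2k+3$, so $k=0$. No line meets $W$ in length $3$ or more, since it would have $e\ge7$.

Choose a pencil of conics containing $W$. It has no fixed line. Indeed, the scheme residual to such a line in $W$ would have length at least $2$, and would lie on two distinct lines. So a general conic of the pencil contains no $C_j$, and Lemma \ref{test} gives $6>8$, which is absurd.

Now set $m_k=h^1(\cE(k))$. By \eqref{RR}, $\chi(\cE(-1))=-2$ and $\chi(\cE)=-5$. Stability and Serre duality turn these equalities into
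\[
m_{-1}=m_{-2}+2,\qquad m_0=m_{-3}+5 .
\]
By the first part, multiplication by any nonzero linear form is injective from $H^1(\cE(k-1))$ to $H^1(\cE(k))$ for $k\le0$. Hopf's lemma says that a bilinear map $A\times B\to C$ of nonzero complex vector spaces without zero divisors has $\dim C\ge\dim A+\dim B-1$. Hence $m_{-2}>0$ would imply $m_{-1}\ge m_{-2}+3$. Therefore $m_{-2}=0$, and $m_{-3}=0$ by injectivity.
\end{proof}

\begin{lemma}\label{quadrics}
There is a twisted cubic $C\subset\PP^3$ with the following property. Let $S$ be a smooth quadric containing $C$, with the rulings ordered so that $C$ has type $(2,1)$. Then $H^0(\cE|_S\otimes\cO_S(0,1))\neq0$.
\end{lemma}

\begin{proof}
Set $U=H^1(\cE(-1))$. By Lemma \ref{planes}, the kernel of the multiplication map
\[
U\otimes H^0(\cO_{\PP^3}(1))\to H^1(\cE)
\]
has dimension at least $3$ and contains no nonzero decomposable tensor. Let $K$ be a three-dimensional subspace of this kernel. The map $K\otimes\cO\to U\otimes\cO(1)$ is a $2\times3$ matrix of linear forms which has no zero entry in any bases; that is, it is $1$-generic. Its maximal minors generate a prime ideal of codimension two \cite[Theorem 6.4]{Eis05}, which is therefore the ideal of a twisted cubic $C$.

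A smooth quadric $S\supset C$ is defined by the minor corresponding to some two-dimensional subspace $K'\subset K$. We get an exact sequence
\[
0\to K'\otimes\cO\to U\otimes\cO(1)\to\cM\to0,
\]
where $\cM$ is a line bundle on $S$. The remaining column of the matrix gives a section of $\cM$ with zero scheme $C$, so $\cM\simeq\cO_S(2,1)$.

The identity of $U$ is a nonzero element of $\Ext^1(U\otimes\cO(1),\cE)=U^*\otimes U$. Its image in $\Ext^1(K'\otimes\cO,\cE)$ vanishes, by the choice of $K$. Hence
\[
0\ne\Ext^1_{\PP^3}(\cM,\cE)\simeq H^0(S,\cE|_S\otimes\cM^{*}\otimes\cN_{S/\PP^3})=H^0(\cE|_S\otimes\cO_S(0,1)).\qedhere
\]
\end{proof}

\begin{proposition}\label{P3}
If $(\star)$ holds and $Y=\PP^3$, then $\cE$ is stable with $c_1=-1$ and $c_2=2$.
\end{proposition}

\begin{proof}
By Lemmas \ref{basic}, \ref{stable} and \ref{chi}, it remains to exclude $c_2=4$. Let $S$ be a general quadric containing the cubic $C$ of Lemma \ref{quadrics}. It is smooth, and it contains no $C_j$ except possibly $C$.

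Remove the divisorial zeros from the section given by that lemma. We obtain a divisor $M$ of type $(x,y)$, with $x\ge0$ and $y\ge-1$, and a section of $\cE|_S(-M)$ with finite zero scheme $W$ of length
\[
w=c_2(\cE|_S(-M))=8+x+y+2xy .
\]
The lines of type $(0,1)$ have $e\ge2x+1$, so $x\le1$.

Set $n=\lfloor w/2\rfloor$. Since $h^0(\cO_S(1,n))=2n+2>w$, some divisor $\Gamma$ of type $(1,n)$ contains $W$. It cannot contain $C$, which has type $(2,1)$. Lemma \ref{test} now gives
\[
(3-2x)n+3-2y>2w .
\]
For $(x,y)=(0,-1)$ this reads $14>14$, and for $(x,y)=(1,-1)$ it reads $8>12$. For $y\ge0$ we have $w\ge8$, and the left-hand side is at most $\frac32w+3<2w$. So every case is impossible.
\end{proof}

\section{Threefolds of index at most three}\label{seclines}

Throughout this section we assume $(\star)$. We fix one of the exceptional lines $\ell=\ell_j$, and we write $C=C_j$ and $a=a_j$. By Lemma \ref{basic}(b), a line $L\ne C$ that meets $C$ is different from all of $C_1,\dots,C_r$, so Lemma \ref{basic}(d) applies to it.

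\subsection{The case of index one}

\begin{proposition}\label{index1}
We have $i\neq1$.
\end{proposition}

\begin{proof}
Suppose that $i=1$. If a line $L\neq C$ met $C$, it would have $e(L)=0$. Its minimal sections would cover $\pi^{-1}(L)$, so one of them would meet $\ell$, against Lemma \ref{basic}(d). Thus no line different from $C$ meets $C$.

Let $R\subset Y$ be the surface swept out by an irreducible complete one-parameter family of lines. It is ample, so it meets $C$. Hence $C$ is a member of the family, disjoint from all the other members.

The bundle $\cN_{C/Y}$ has degree $-1$ and is a quotient of $\cN_{\ell/X}\simeq\cO(-1)^{\oplus3}$, so $\cN_{C/Y}\simeq\cO\oplus\cO(-1)$. Therefore the Hilbert scheme is a smooth curve at $[C]$, and the map from the universal family to $Y$ is an immersion along the fiber over $[C]$. Since no other member meets $C$, the surface $R$ is smooth along $C$, and $\cN_{C/R}\simeq\cO$. It follows that $R\cdot C=-1$, which contradicts ampleness.
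\end{proof}

\subsection{An elementary modification}

From now on $i\in\{2,3\}$, so that $i-c_1=3$. The curve $\ell$ corresponds to an exact sequence
\[
0\to\cK\to\cE|_C\to\cQ\to0,\qquad \deg\cQ=\xi\cdot\ell=-\frac{3a+1}{2}.
\]

\begin{lemma}\label{point}
Let $L\ne C$ be a line and $y\in L\cap C$. The kernel of the map from $\cE|_L$ onto the fiber $\cQ_y$ is isomorphic to $\cO(c_1)\oplus\cO(-1)$.
\end{lemma}

\begin{proof}
This is clear if $\cE|_L$ is trivial. Otherwise $\cE|_L\simeq\cO(c_1+1)\oplus\cO(-1)$ and $e(L)=i-1$. The minimal section then misses $\ell$, which means that the summand $\cO(c_1+1)$ surjects onto $\cQ_y$. So the kernel is an extension of $\cO(-1)$ by $\cO(c_1)$, and this extension splits.
\end{proof}

Let $g\colon V\to Y$ be a morphism from a smooth variety, and let $\iota\colon G\hookrightarrow V$ be a smooth divisor with $g(G)\subset C$. The sheaf
\[
\cE'=\ker\big(g^*\cE\to\iota_*(g|_G)^*\cQ\big)
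\]
is locally free, and
\begin{equation}\label{chern}
c_1(\cE')=c_1H-G,\qquad c_2(\cE')=g^*c_2(\cE)-\iota_*(g|_G)^*c_1(\cK).
\end{equation}

\begin{lemma}\label{uniform}
Suppose that $a=1$. Let $g\colon\tilde Y\to Y$ be the blow-up of $C$, with exceptional divisor $G$, and define $\cE'$ as above. Then every integral curve $\Lambda\subset\tilde Y$ that maps isomorphically onto a line and satisfies $G\cdot\Lambda=1$ has
\[
\cE'|_\Lambda\simeq\cO(c_1)\oplus\cO(-1).
\]
\end{lemma}

\begin{proof}
If $\Lambda\not\subset G$, this is Lemma \ref{point}. Suppose that $\Lambda\subset G$, and set
\[
\cE_0=\ker(\cE\to\cQ)=\pi_*(\cI_\ell(\xi)).
\]
Locally write $\cI_C=(u,v)$, and choose a basis $t_1,t_2$ of $\cE$ such that $t_1|_C$ generates $\cK$. Then $\cE_0=\cO t_1\oplus\cI_Ct_2$ and $\cI_\ell=(t_1/t_2,u,v)$. So the natural map
\[
\cE_0|_C\to\cN_{\ell/X}^*\otimes\cQ\simeq\cO_C(-1)^{\oplus3}
\]
is an isomorphism. The same local description shows that $g^*\cE_0\to\cE'$ is surjective. Hence $\cE'|_\Lambda$ is a quotient of $\cO(-1)^{\oplus3}$. Its degree is $c_1-1\in\{-1,-2\}$, and this determines its splitting type.
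\end{proof}

In the setting of Lemma \ref{uniform}, let $f$ be a fiber of $G\to C$. Then $G\cdot f=-1$ and $H\cdot f=G\cdot\lambda=0$, and
\begin{equation}\label{blow}
HG\equiv f,\qquad G^2\equiv-\lambda+(i-2)f,\qquad c_2(\cE')\equiv c_2\lambda-(c_1+2)f .
\end{equation}

\subsection{The case of the quadric}

\begin{proposition}\label{index3}
We have $Y\neq Q$.
\end{proposition}

\begin{proof}
Suppose that $Y=Q$, so that $c_1=0$.

Assume first that $a=1$. Projection from $C$, given by $|H-G|$, makes $\tilde Y$ a $\PP^1$-bundle over $\PP^2$. Its fibers $\Lambda$ satisfy $H\cdot\Lambda=G\cdot\Lambda=1$, so $\cE'$ restricts to $\cO\oplus\cO(-1)$ on every fiber by Lemma \ref{uniform}. By cohomology and base change, $\cE'(k(H-G))$ has a nowhere vanishing section for some integer $k$. But \eqref{blow} gives
\[
c_2\big(\cE'(k(H-G))\big)\cdot G=2-kG^2(H-G)+k^2G(H-G)^2=2+k^2\ne0,
\]
a contradiction.

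Assume now that $a>1$. Recall that the lines of $Q$ are parametrized by $\PP^3$. Let $\theta$ be the hyperplane class of this $\PP^3$. The universal line is $\PP(\cV)$, with tautological class $H$, where $c_1(\cV)=2\theta$ and $c_2(\cV)=2\theta^2$. The lines through a point of $Q$ form a line in $\PP^3$, and so does a ruling of a smooth hyperplane section. Therefore
\[
B=\{(y,L)\mid y\in C\cap L\}
\]
is a $\PP^1$-bundle over $C$, and if $\eta$ is the class of a fiber, then on $B$
\[
\eta^2=0,\qquad\eta\theta=1,\qquad\theta^2=a .
\]

Let $p\colon V\to B$ be the pullback of the universal line, $g\colon V\to Q$ the evaluation, and $G\subset V$ the section given by $y$. We have
\[
p_*H^2=2\theta,\qquad H^3=2a,\qquad H|_G=a\eta .
\]
By Lemma \ref{point}, the bundle $\cE'$ on $V$ restricts to $\cO\oplus\cO(-1)$ on every fiber of $p$. So $\cE'(p^*M)$ has a nowhere vanishing section for some divisor $M$ on $B$. Set $b=\deg\cK=(3a+1)/2$. By \eqref{chern},
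\[
\frac{c_2}{2}H^2-G\cdot p^*(b\eta+M)+p^*M^2\equiv0 .
\]
Applying $p_*$ gives $b\eta+M\equiv c_2\theta$. Intersecting with $H$ then gives $M^2=0$, that is, $c_2(c_2a-3a-1)=0$. Since $c_2>0$ by Lemma \ref{stable}, $a$ divides $1$, a contradiction.
\end{proof}

\subsection{The case of index two}

\begin{proposition}\label{index2}
If $Y=V_d$, then $(d,c_2)\in\{(2,2),(3,2),(5,4)\}$. In the last case $a_j=1$ for all $j$.
\end{proposition}

\begin{proof}
By Lemma \ref{chi} we may assume that $d\ge3$, so that $H$ is very ample. Since $c_2$ is even, it suffices to prove the following two claims.

\emph{If $a=1$, then $c_2=d-1$.} On $\tilde Y$ the divisors $H$ and $H-G$ are nef and independent, so $2H-G$ is ample. Infinitely many lines meet $C$, and their strict transforms have degree one with respect to $2H-G$. Hence all their limits are integral curves $\Lambda$ with $H\cdot\Lambda=G\cdot\Lambda=1$. Normalizing a complete one-parameter family, we get a $\PP^1$-bundle $R\to B$ over a smooth projective curve, and a morphism $R\to\tilde Y$ that maps each fiber isomorphically onto such a curve. The image of $R$ in $Y$ is a surface, so $\lambda\cdot R>0$.

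By Lemma \ref{uniform}, $\cE'(H)$ is trivial on the fibers of $R\to B$, so its pullback to $R$ comes from $B$. Thus both classes
\[
c_1(\cE'(H))^2\equiv(d-1)\lambda-2f,\qquad c_2(\cE'(H))\equiv c_2\lambda-2f
\]
vanish on $R$. Subtracting them gives $c_2=d-1$.

\emph{If $a\ge3$, then $(d,c_2)=(3,2)$.} The Hilbert scheme $\Sigma$ of lines on $Y$ is a smooth irreducible surface \cite[Theorem 1.1.1]{KPS18}. Let $p\colon U=\PP(\cV)\to\Sigma$ be the universal line, with evaluation $q\colon U\to Y$, where $\cV=p_*q^*\cO(1)$. For $d=3,4,5$ there are classically $n=6,4,3$ lines through a general point, and $c_2(\cV)=27,16,10$ lines in a general hyperplane section. Set $\theta=p_*q^*\lambda=c_1(\cV)/d$. From $nd=c_1(\cV)^2-c_2(\cV)$ we get $\theta^2=5,2,1$ respectively.

Outside the finite set $J\subset\Sigma$ of those $C_k$ that are lines, we have $\cE|_L\simeq\cO\oplus\cO(-1)$. The sheaf $\cL=p_*q^*\cE$ is reflexive of rank one, hence invertible, and $R^1p_*q^*\cE$ is supported on $J$. Grothendieck--Riemann--Roch gives $c_1(\cL)\equiv-p_*q^*c_2(\cE)\equiv-c_2\theta$.

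The map $p^*\cL\to q^*\cE$ defines an effective divisor on $U\times_YX$. Its pushforward $\Delta$ to $X$ has class
\[
\Delta\equiv n\xi+c_2(\theta^2)H,
\]
because $q_*p^*\theta\cdot\lambda=\theta^2$. The support of $\Delta$ is contained in the union of the minimal sections over the lines not in $J$ and of the surfaces $\pi^{-1}(L)$ with $L\in J$. Since $C$ is not a line, Lemma \ref{basic}(b),(d) shows that $\Delta\cap\ell=\emptyset$. So $\Delta\cdot\ell=0$, which means
\[
c_2=\frac{n}{\theta^2}\cdot\frac{3a+1}{2a},\qquad\text{where}\qquad \frac32<\frac{3a+1}{2a}\le\frac53 .
\]
For $d=3,4,5$, the integer $c_2$ thus lies in $(\frac95,2]$, $(3,\frac{10}3]$, $(\frac92,5]$ respectively. Only the first interval contains an even integer.
\end{proof}

\section{The cases $Y=V_3$ and $Y=V_5$}\label{secdP}

In this section $Y=V_d$ and $c_1=-1$. We set
\[
\cF=\cE(1)\simeq\cE^*,\qquad D=\xi+H,\qquad T=\xi+2H .
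\]
Then $D$ is the tautological divisor of $\cF$, and $-K_X=2D+H=D+T$. We have
\begin{equation}\label{numbers}
DH^3=D^2H^2=d,\qquad D^3H=d-c_2,\qquad D^4=d-2c_2 .
\end{equation}

\paragraph{Roadmap.}
We first show that $|D|$ contains a pencil, which excludes $V_2$. We then identify $\cE$ from the base locus of $|D|$. Finally we construct $X^+$ for every bundle in (b) and (c), and we describe its second contraction.

\subsection{The linear system $|\xi+H|$}

\begin{lemma}\label{sections}
Assume $(\star)$. Then $h^0(\cF)\ge3$ if $d=3$, and $h^0(\cF)\ge2$ if $d\in\{2,5\}$.
\end{lemma}

\begin{proof}
By \eqref{RR}, $\chi(\cF)=d+3-\frac32c_2$. In view of Proposition \ref{index2}, it suffices to show that $H^2(\cF)=0$. Let $S\in|H|$ be general; it is a smooth del Pezzo surface of degree $d$ containing no $C_j$. We will prove that
\begin{equation}\label{vanish}
H^1(\cF|_S(k))=0\quad\text{for all }k\ge1 .
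\end{equation}
Then $H^2(\cF(k-1))$ injects into $H^2(\cF(k))$ for all $k\ge1$, and Serre vanishing concludes the proof.

We have $\chi(\cF|_S)=d+2-c_2>0$ and $h^2(\cF|_S)=h^0(\cF|_S(-2))$, so $\cF|_S$ has a nonzero section. Removing its divisorial zeros gives
\[
0\to\cO_S(M)\to\cF|_S\to\cI_W(N)\to0,
\]
where $M$ is effective or zero, $N=H-M$, and $W$ is finite of length $c_2-M\cdot N$.

Every line $L\subset S$ has $\cF|_L\simeq\cO\oplus\cO(1)$, so $M\cdot L\le1$. Lines generate the effective cone of $S$, hence $N$ is nef. If $M\cdot L=-t<0$, then $M-tL$ is effective, so
\[
t(t+1)=tL\cdot N\le M\cdot N\le c_2\le4,
\]
and $t=1$. Hence $M+H$ is nef too. Kodaira vanishing gives $H^1(M+kH)=H^1(N+kH)=0$ for $k\ge1$. It remains to check that $W$ imposes independent conditions on $|N+kH|$.

The case $N=0$ does not occur. Indeed, $D-H$ would be effective on $\pi^{-1}(S)$, where $-K_X$ is nef, while $(2D+H)^2(D-H)H=d-4c_2<0$ by \eqref{numbers}.

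Suppose that $M=0$, so that $N+kH=(k+1)H$. This divisor is very ample, which settles the cases with $c_2=2$. If $d=5$, then $W\subset\PP^5$ has length $4$. It is not collinear, because a line containing it would lie in $S$, which is cut out by quadrics, and $\cF$ would have a summand of degree at least $4$ on that line. A non-collinear scheme of length $4$ imposes independent conditions on forms of any degree $\ge2$.

Suppose finally that $M$ and $N$ are both nonzero. Then $M\cdot N>0$ by the Hodge index theorem, and $M\cdot N=-K_S\cdot M-M^2$ is even. So either $W$ is empty, or $d=5$ and $W$ has length $2$. In the latter case $N+kH$ is ample on a quintic del Pezzo surface, hence very ample. This proves \eqref{vanish}.
\end{proof}

\begin{lemma}\label{T}
Assume $(\star)$. The members of $|D|$ are prime divisors, $T$ is nef, and $T^2\cdot R>0$ for every surface $R\subset X$. Moreover $d\ne2$.
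\end{lemma}

\begin{proof}
A member of $|D|$ has degree one on the fibers of $\pi$, and it has no vertical component because $H^0(\cE)=0$. So it is prime.

By Lemma \ref{basic}(a), $T=\frac12(-K_X+H)$ is nef, and it has degree zero only on those $\ell_j$ with $a_j=1$. Being an SQM of a smooth Fano variety, $X$ is a Mori dream space, so $T$ is semiample. The associated morphism contracts only finitely many curves. Hence $T^2\cdot R>0$ for every surface $R$.

By Lemma \ref{sections}, $|D|$ has two distinct members. They meet in a nonzero effective $2$-cycle, since $D^2H^2=d>0$. So $0<T^2D^2=4(d-c_2)$, which excludes $(d,c_2)=(2,2)$.
\end{proof}

\subsection{The identification of $\cE$}

\begin{proposition}\label{cubic}
If $(\star)$ holds and $d=3$, then $\cE$ is as in Theorem \ref{main}(b).
\end{proposition}

\begin{proof}
Since $H^0(\cE)=0$, a nonzero section of $\cF$ vanishes on a local complete intersection curve $Z$ of degree $2$, and we have
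\[
0\to\cO_Y\to\cF\to\cI_Z(1)\to0 .
\]
By Lemma \ref{sections}, $h^0(\cI_Z(1))\ge2$. So $Z$ is a plane conic and $h^0(\cF)=3$. The plane of $Z$ cuts $Y$ in $Z+L$, where $L$ is a line. The cokernel of the evaluation map of $\cF$ is therefore $(\cI_Z/\cI_{Z+L})(1)\simeq\cO_L(-1)$. The kernel is reflexive of rank one with first Chern class $-H$. We obtain
\begin{equation}\label{seqb}
0\to\cO_Y(-1)\to\cO_Y^{\oplus3}\to\cF\to\cO_L(-1)\to0 .
\end{equation}
Dualizing, $\cE$ is the kernel of a map $\cO_Y^{\oplus3}\to\cO_Y(1)$. The three linear forms defining it are independent, because $H^0(\cE)=0$. They vanish on $L$, because the image of the evaluation map is not locally free along $L$. So they generate $\cI_L(1)$.
\end{proof}

\begin{proposition}\label{quintic}
If $(\star)$ holds and $d=5$, then $\cE$ is as in Theorem \ref{main}(c).
\end{proposition}

\begin{proof}
Here $c_2=4$ and all $a_j=1$, so $D\cdot\ell_j=-1$ and $T\cdot\ell_j=0$. Choose independent sections $s_1,s_2$ of $\cF$, with divisors $D_1,D_2\in|D|$.

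\emph{Step 1: $D_1\cap D_2$ is the transform of an exceptional plane.}
By \eqref{pull}, $(\sigma^+)^*T^+=\sigma^*T$. So $T^+$ is nef, and it supports an extremal ray of $\NE(X^+)$ containing all the $h_j$. The divisor $D^+$ is positive on this ray. By \eqref{quartic} and \eqref{numbers}, $(D^+)^3T^+=D^3T=-2$, so $D^+$ is not nef. Hence it is negative on the other ray, whose locus is thus contained in $D_1^+\cap D_2^+$. That ray is therefore small, and its locus contains an exceptional plane $P$. Each $P\cap\Pi_j$ is finite, since the two planes belong to different rays.

Write $D^+|_P=\cO(-m)$ with $m\ge1$. Then $T^+|_P=\cO(m+1)$. The transform $\tilde S\subset X$ of $P$ is a component of $D_1\cap D_2$, and
\[
T^2\cdot\tilde S=(m+1)^2\ge4=T^2D^2 .
\]
By Lemma \ref{T}, $m=1$ and $D_1\cdot D_2=\tilde S$ as cycles.

\emph{Step 2: $r=4$, and $P$ meets each $\Pi_j$ transversally in one point.}
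Each $\ell_j$ lies in $D_1\cap D_2$, hence in $\tilde S$. So $P$ meets $\Pi_j$, and $P\cdot\Pi_j\ge1$. Write
\[
D_1^+\cdot D_2^+=P+\sum m_j\Pi_j,\qquad m_j\ge0 .
\]
We have $(D^+)^2\cdot\Pi_j=1$ and $\Pi_j^2=c_2(\cO(-1)^{\oplus2})=1$. Intersecting with $\Pi_j$ gives $1=P\cdot\Pi_j+m_j$. Hence $P\cdot\Pi_j=1$ and $m_j=0$. In particular $P=D_1^+\cap D_2^+$ as schemes. Finally $1=(D^+)^2\cdot P=(D^+)^4=r-3$.

\emph{Step 3: the hyperplane section.}
The transform $\hat P\subset\hat X$ of $P$ is the blow-up of $\PP^2$ at four distinct points. Let $h$ be the pullback of a line, and let $e_j=E_j|_{\hat P}$ be the exceptional curves. By \eqref{pull}, the pullbacks of $D$, $T$ and $H$ to $\hat P$ are
\begin{equation}\label{classes}
D=-h+\sum e_j,\qquad T=2h,\qquad H=3h-\sum e_j .
\end{equation}
Since $H$ is nef, the four points are not collinear. If three were collinear, the transform of their line would have $H$-degree $0$ and $D$-degree $2$. It would map birationally onto a fiber of $\pi$, which has $D$-degree $1$, and this is impossible. So $\hat P$ is a smooth quintic del Pezzo surface, with $H=-K_{\hat P}$.

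The section $s_1\wedge s_2$ defines a hyperplane section $S\subset Y$ with support $\pi(\tilde S)$. It is integral because $\Pic(Y)=\mathbb ZH$, and it spans a $\PP^5$. Thus $\hat P\to S$ is given by the complete system $|-K_{\hat P}|$, and it is an isomorphism.

Since $S$ is smooth, the cokernel of $(s_1,s_2)\colon\cO_Y^{\oplus2}\to\cF$ is a line bundle on $S$. Its projectivization is $D_1\cap D_2$, so this line bundle is the restriction of $D$. By \eqref{classes} its class is $H-2\Phi$, where $\Phi=2h-\sum e_j$ is the class of a smooth conic. We obtain
\begin{equation}\label{seqc}
0\to\cO_Y^{\oplus2}\to\cF\to\cO_S(H-2\Phi)\to0,
\end{equation}
whose dual is the sequence in Theorem \ref{main}(c).
\end{proof}

Propositions \ref{P3}, \ref{index1}, \ref{index3}, \ref{index2}, \ref{cubic} and \ref{quintic}, together with Lemma \ref{T}, prove the ``only if'' part of Theorem \ref{main}.

\subsection{The existence of the Fano model $X^+$}

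We no longer assume $(\star)$. The next lemma is standard; compare \cite[\S4.2]{Pas26}.

\begin{lemma}\label{flip}
Suppose that $T$ is globally generated, and that the integral curves of $T$-degree zero are disjoint exceptional lines $\ell_1,\dots,\ell_r$. Then there is a diagram \eqref{diagram} with $X^+$ smooth and projective, and $T^+$ is nef.
\end{lemma}

\begin{proof}
Let $X\to X_0$ be the contraction defined by $T$, and let $\sigma\colon\hat X\to X$ be the blow-up of the $\ell_j$. On $E_j\simeq\PP^1\times\PP^2$, the divisors $A=-\sigma^*K_X-\sum E_j$ and $-K_{\hat X}$ have bidegrees $(0,1)$ and $(1,2)$. So over $X_0$ the divisor $A$ is nef and $A-K_{\hat X}$ is ample.

By the relative base point free theorem, $A$ defines a contraction $\sigma^+\colon\hat X\to X^+$ over $X_0$ onto a normal projective variety. It contracts exactly the curves $\PP^1\times\{pt\}$ in the $E_j$, and $E_j$ has degree $-1$ on them. By the Fujiki--Nakano criterion, $X^+$ is smooth and $\sigma^+$ is the blow-up of $r$ disjoint exceptional planes. Finally $(\sigma^+)^*T^+=\sigma^*T$ is nef.
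\end{proof}

\begin{proposition}\label{exist}
In cases (b) and (c) of Theorem \ref{main}, Lemma \ref{flip} applies with $r=1$ and $r=4$ respectively, and $X^+$ is Fano.
\end{proposition}

\begin{proof}
\emph{Case (b).} Since $\det\cN_{L/Y}$ is trivial, dualizing the defining sequence gives \eqref{seqb}. Twisting it by $\cO(1)$, and using $H^1(\cO_Y(1))=H^2(\cO_Y)=0$, we see that $\cF(1)$ is globally generated. Hence so is $T$.

The three sections of $D$ given by \eqref{seqb} have common zero scheme $\ell=\PP(\cO_L(-1))\simeq L$, and $D\cdot\ell=-1$. So $\cN_{\ell/X}\simeq\cO(-1)^{\oplus3}$ and $T\cdot\ell=0$. On any other integral curve, $D$ and $H$ are non-negative and not both zero, so $T$ is positive. Thus Lemma \ref{flip} applies.

Since $\ell$ is the common zero scheme of the three sections, $\sigma^*D-E_1=(\sigma^+)^*D^+$ is globally generated. So $D^+$ and $T^+$ are independent nef classes. As $\rho_{X^+}=2$, their sum $-K_{X^+}$ is ample.

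\emph{Case (c).} Dualizing the defining sequence gives \eqref{seqc}. Write $S$ as the blow-up of $\PP^2$ at four points in such a way that $\Phi=2h-\sum e_j$. The two sections $s_1,s_2$ of $D$ cut out a smooth surface $\tilde S\simeq S$, with normal bundle $\cO_{\tilde S}(D)^{\oplus2}$, on which \eqref{classes} holds. The bundle $\cF(1)$ is an extension of $\cO_S(2h)$ by $\cO_Y(1)^{\oplus2}$, so it is globally generated, and so is $T$.

As before, $T$ is positive on the curves not contained in $\tilde S$. On $\tilde S$ it has degree zero exactly on the four disjoint curves $\ell_j=e_j$. The bundle $\cN_{\ell_j/X}$ is an extension of $\cO(-1)^{\oplus2}$ by $\cO(-1)$, so $\ell_j$ is an exceptional line. Thus Lemma \ref{flip} applies.

At each point of $\ell_j$, the sections $s_1,s_2$ are two of three local coordinates generating the ideal of $\ell_j$. Hence the induced sections of $\sigma^*D-\sum E_j=(\sigma^+)^*D^+$ vanish simultaneously exactly on the strict transform $\hat S\simeq S$ of $\tilde S$. On $\hat S$, the pullbacks of $D^+$ and $T^+$ are $-h$ and $2h$. So the pullback of $2D^++T^+$ is trivial on $\hat S$, and it is non-negative on every curve not contained in $\hat S$. Therefore $2D^++T^+$ is nef, and
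\[
-2K_{X^+}=(2D^++T^+)+T^+
\]
is ample, being the sum of two independent nef classes.
\end{proof}

In both cases $X$ contains an exceptional line, so it is not Fano. Together with \cite[Theorem 2.1(b)]{Pas26} for case (a), this completes the proof of Theorem \ref{main}.

\subsection{The second contraction of $X^+$}

\begin{proof}[Proof of Theorem \ref{bir}]
The divisors $H$ and $T$ are nef and not ample, so they span $\Nef(X)$. The divisor $T^+$ spans one ray of $\Nef(X^+)$.

In case (b), the three sections of $D^+$ define a morphism $X^+\to\PP^2$. Since $D^+\cdot h_1=1$, the plane $\Pi_1$ is a section of it. So the morphism is surjective with connected fibers, and $D^+$ spans the other ray of $\Nef(X^+)$. By \eqref{quartic} and \eqref{numbers}, the general fiber is a del Pezzo surface of degree
\[
(-K_{X^+})^2(D^+)^2=(2D+H)^2D^2+1=4 .
\]

In case (c), the proof of Proposition \ref{exist} shows that $2D^++T^+$, the transform of $3\xi+4H$, is nef and has degree zero exactly on the curves of the surface $P=\sigma^+(\hat S)$. By the proof of Proposition \ref{quintic}, $P$ is an exceptional plane and is the base scheme of the pencil spanned by $D_1^+$ and $D_2^+$.

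Blowing up $P$ resolves this pencil, which restricts to the second projection on the exceptional divisor $P\times\PP^1$. The flip $X'$ of $P$ is obtained by contracting the exceptional divisor along the same projection. So the pencil descends to a morphism $X'\to\PP^1$, and the flipped curve is a section. The fibers are irreducible by Lemma \ref{T}. Formula \eqref{pull}, applied to $X'\dashrightarrow X^+$, shows that $-K_{X'}$ is positive on the curves in the fibers. As $\rho_{X'}=2$, the general fiber is a smooth Fano threefold. Applying \eqref{quartic} to both flips, its degree is
\[
(2D+H)^3D+4+1=23+5=28 .
\]

In both cases $H$ and $D$ are movable and not big, so they span $\Mov(X)=\Eff(X)$.

Finally, $\delta=14$ in case (b) and $\delta=18$ in case (c). Lemma \ref{chi} gives $c_1(X^+)^4$ and $h^0(-K_{X^+})$, and Riemann--Roch gives
\[
c_1(X^+)^2c_2(X^+)=12h^0(-K_{X^+})-2c_1(X^+)^4-12 .
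\]
By the blow-up formula applied to \eqref{diagram}, $X^+$ has the Hodge numbers of $Y\times\PP^1$, except that $h^{2,2}$ increases by $r$. This gives the remaining entries of the table.
\end{proof}

\end{document}
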